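\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\OO}{\mathscr O}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\EE}{\mathbf E}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Domains of existence with growth bounds]{Domains of existence of slice regular functions with growth bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dou, Jin, Ren and Sabadini proved that a slice-open set of quaternions is the domain of existence of a slice regular function if and only if it is $2$-path-symmetric. We prove this Cartan--Thullen theorem with bounds. If $d$ denotes the boundary distance, the function can always be chosen with $|f|\le 1/d$. For every $1\le p<\infty$, it can be chosen in $L^p$ exactly when no slice has a removable hole. The same criterion holds for the growth $\exp(C\sqrt{\log(1/d)})$ when $C$ is large. It fails when $C$ is small, and in particular it fails for bounded functions. The main tool is a theorem on separation of singularities along the boundary of an arbitrary simply connected plane domain.
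\end{abstract}

\maketitle

\section{Introduction}

This paper asks how small a slice regular function with a prescribed domain of existence can be. In complex analysis, domains of existence are described by the Cartan--Thullen theorem \cite{CT}. In one variable every open set is one, and the only obstruction to imposing an $L^p$ bound, $1\le p\le\infty$, is that a piece of the complement may be removable.

Slice regular functions of a quaternionic variable go back to Gentili and Struppa \cite{GS}. On axially symmetric slice domains they are governed by the representation formula \cite{CGSS}. Non-symmetric domains were studied in the Euclidean topology in \cite{GSt,GhS}, and in the slice topology by Dou, Ren and Sabadini \cite{DRS}. In the latter setting, Dou, Jin, Ren and Sabadini \cite[Theorem 2.10]{DJRS} proved that four properties of a slice-open set are equivalent: being a domain of existence, being a domain of slice regularity, slice regular convexity, and $2$-path-symmetry. Their non-extendable function comes from interpolating unbounded data, and carries no estimate.

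Once bounds are imposed, removable pieces of the complements of the slices must be excluded. We show that nothing else has to be excluded for $L^p$ bounds with $p<\infty$, or for pointwise bounds that allow the growth
\[
\exp\big(C\sqrt{\log(1/d)}\big),
\]
where $d$ is the boundary distance and $C$ is a large absolute constant. No regularity of the boundary is assumed. We also show that this threshold is optimal up to the value of $C$. Below it there is an obstruction that no single slice detects: bounds on the other slices can force every function to extend across a whole disc of a given slice.

The positive part rests on a separation theorem in the plane, Theorem \ref{thm-sep}. It takes the place of the Riemann domain and the interpolation theorem of \cite{DJRS}. Separation of singularities is due to Poincar\'e and Aronszajn \cite{Ar}. Estimates under geometric hypotheses were obtained by Havin, Nersessian and Ortega-Cerd\`a \cite{HNO} for bounded functions, and by Hartmann and Orsoni \cite{HO} for Bergman spaces. In our theorem the function is holomorphic across the boundary and is split on one side only, but the geometry is arbitrary. The square root reflects the random-walk behaviour of $\log|\phi'|$ for a conformal map $\phi$, discovered by Makarov \cite{Ma}. We also use Vol'berg's device \cite{Vo} of correcting an almost holomorphic function by an exponential factor on the set where it is not small. The counterexample is in the spirit of Myrberg's two-sheeted surfaces, whose sheets are not separated by bounded functions.

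Section \ref{sec-main} states the results. Section \ref{sec-slices} reduces the problem to holomorphic functions on the slices. Section \ref{sec-sep} proves the separation theorem. Section \ref{sec-curves} constructs the curves used in the counterexample. The two main theorems are proved in Sections \ref{sec-ct} and \ref{sec-opt}.

\section{Main results}\label{sec-main}

We use the terminology of \cite{DRS,DJRS}. Let $\Sp=\{I\in\HH:I^2=-1\}$. For $z=x+yi$ and $I\in\Sp$ put $z^I=x+yI$. For $\Omega\subset\HH$ and $f:\Omega\to\HH$ put
\[
U_I=\{z\in\C:z^I\in\Omega\},\qquad f_I(z)=f(z^I).
\]
We call the sets $U_I$ the slices of $\Omega$. The set $\Omega$ is \emph{slice-open}, written $\Omega\in\tau_s(\HH)$, if all its slices are open. The function $f$ is \emph{slice regular}, written $f\in\SR(\Omega)$, if each $f_I$ is $I$-holomorphic, that is, differentiable with $(\partial_x+I\partial_y)f_I=0$. Equivalently, the \emph{coordinates}
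\[
f_{I,e}=\langle f_I,e\rangle+i\langle f_I,Ie\rangle,\qquad e\in\HH,
\]
belong to the space $\OO(U_I)$ of holomorphic functions. Here $\langle\cdot,\cdot\rangle$ is the Euclidean inner product.

\begin{defn}
$\Omega$ is \textbf{$2$-path-symmetric} if every path in $\C$ that starts on $\R$ and lies in $U_I\cap U_J$ for some $I\ne J$ lies in all the slices. The set of endpoints of such paths is denoted by $\Omega_{2ps}$.
\end{defn}

\begin{defn}
Let $\mathcal F\subset\SR(\Omega)$. Then $\Omega$ is an \textbf{$\mathcal F$-domain of existence} unless there are slice-open sets $\Omega_1,\Omega_2$ such that $\varnothing\ne\Omega_1\subset\Omega\cap\Omega_2$, the set $\Omega_2$ is slice-connected and not contained in $\Omega$, and every $f\in\mathcal F$ agrees on $\Omega_1$ with an element of $\SR(\Omega_2)$. For $\mathcal F=\{f\}$ we say that $\Omega$ is the \textbf{domain of existence of $f$}.
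\end{defn}

A \emph{weight} is a non-increasing function $w:(0,1]\to[1,\infty)$. Its \emph{index} is
\[
\ind(w)=\liminf_{t\to0}\frac{\log w(t)}{\sqrt{\log(1/t)}}\in[0,\infty].
\]
Fix a weight $w$ and $1\le p\le\infty$. For a function $g$ on an open set $U\subset\C$ put
\[
d_U(z)=\min\Big\{\dist(z,\C\setminus U),\frac1{1+|z|}\Big\},\qquad
\|g\|_U=\Big\|\frac{g}{w(d_U)}\Big\|_{L^p(U)}.
\]
The $L^p$ norm is taken for the spherical measure $(1+|z|^2)^{-2}dA$, where $dA$ is area. Note that $\|g\|_U\le\|g\|_{U'}$ if $U\subset U'$. Define
\[
\SR^p_w(\Omega)=\Big\{f\in\SR(\Omega):\|f\|:=\sup_{I\in\Sp}\|f_I\|_{U_I}<\infty\Big\}.
\]
This is a Banach space, and its norm controls uniform convergence on compact subsets of each slice.

If $\Omega$ is $2$-path-symmetric, a disc with real centre that lies in one slice lies in all of them. So $d_\Omega(z^I):=d_{U_I}(z)$ is well defined, and $\SR^\infty_w(\Omega)$ consists of the functions with $|f|\le Cw(d_\Omega)$.

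\begin{defn}
A \textbf{hole} of an open set $U\subset\C$ is a non-empty, totally disconnected, compact set $E\subset\C\setminus U$ such that $U\cup E$ is open. It is \textbf{$(p,w)$-removable} if every $g\in\OO(\widehat\C\setminus E)$ with $\|g\|_{\C\setminus E}<\infty$ is constant.
\end{defn}

Our two main theorems are the following.

\begin{thm}[Cartan--Thullen with bounds]\label{thm-ct}
There is an absolute constant $C_0$ with the following property. Let $w$ be a weight, and let either $1\le p<\infty$, or $p=\infty$ and $\ind(w)>C_0$. For $\Omega\in\tau_s(\HH)$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Omega$ is the domain of existence of some $f\in\SR^p_w(\Omega)$.
\item $\Omega$ is an $\SR^p_w(\Omega)$-domain of existence.
\item $\Omega$ is $2$-path-symmetric and no slice has a $(p,w)$-removable hole.
\end{enumerate}
\end{thm}

\begin{thm}[Optimality]\label{thm-opt}
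There is an absolute constant $c_0>0$ with the following property. For every weight with $\ind(w)<c_0$ there is a bounded $2$-path-symmetric $\Omega\in\tau_s(\HH)$ whose slices have no holes and which is not an $\SR^\infty_w(\Omega)$-domain of existence.
\end{thm}

In particular, for $w=1$ the equivalence holds exactly when $p<\infty$. We do not determine the best constants $c_0$ and $C_0$, and we do not give a replacement for (iii) below the threshold.

\begin{cor}
Let $\Omega\in\tau_s(\HH)$ be $2$-path-symmetric.
\begin{enumerate}[label=(\alph*)]
\item $\Omega$ is the domain of existence of a function with $|f|\le1/d_\Omega$. For each $1\le p<2$ it is the domain of existence of a function in $\SR^p_1(\Omega)$.
\item For $2\le p<\infty$, it is the domain of existence of a function in $\SR_1^p(\Omega)$ if and only if every hole of every slice has positive Bessel capacity $C_{1,p/(p-1)}$.
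\item If the slices have no holes, it is the domain of existence of a function with $|f|\le\exp\big(2C_0\sqrt{\log(1/d_\Omega)}\big)$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm-ct}. In (a), the function $1/(z-a)$ with $a\in E$ shows that no hole $E$ is removable. In (b), use the theorem that a compact plane set is removable for holomorphic $L^p$ functions if and only if its capacity $C_{1,p/(p-1)}$ vanishes; see \cite{He} and \cite[Section 2.7]{AH}.
\end{proof}

The unit ball without its centre shows that (a) fails for $o(1/d_\Omega)$ and for $p=2$.

\section{Slices of $2$-path-symmetric sets}\label{sec-slices}

In this section $\Omega\in\tau_s(\HH)$ is $2$-path-symmetric, and
\[
\mathcal F=\SR^p_w(\Omega),\qquad D=\Omega_{2ps},\qquad F=\partial D\cup(\R\setminus D).
\]
By definition $D$ is open, $\Omega\cap\R\subset D\subset U_I$ for all $I$, and every component of $D$ meets $\R$. Let $U_I^0$ be the union of the components of $U_I$ that meet $\R$. Parts (i) and (ii) of the next lemma are essentially \cite[Propositions 3.5 and 3.8]{DJRS}.

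\begin{lem}\label{lem-basic}
\begin{enumerate}[label=(\roman*)]
\item A point of $F$ lies in $U_I$ for at most one $I\in\Sp$.
\item $U_I^0=D$ for all but countably many $I$.
\item Each component $W$ of $\C\setminus(\overline D\cup\R)$ is simply connected, and $\partial W\subset F$.
\end{enumerate}
\end{lem}

\begin{proof}
Points of $\R\setminus D$ lie in no slice. If $z\in\partial D\cap U_I\cap U_J$ with $I\neq J$, a path in $D$ from $\R$ to a point near $z$ can be prolonged to $z$ within $U_I\cap U_J$. Then $z\in D$, which is absurd. This proves (i).

If $U_I^0\ne D$, then $U_I\cap\partial D\ne\varnothing$. These sets are disjoint and relatively open in $\partial D$, which gives (ii). Finally, (iii) holds because $\overline D\cup\R\cup\{\infty\}$ is compact and connected.
\end{proof}

The next construction is a form of \cite[Proposition 7.9]{DJRS}.

\begin{lem}\label{lem-assemble}
Let $L\in\Sp$, and let the functions $G_J\in\OO(U_J)$, $J\ne L$, agree on $\Omega\cap\R$. Then there is $f\in\SR(\Omega)$ such that $\|f\|\le2\sup_J\|G_J\|_{U_J}$ and $G_I$ is a coordinate of $f_I$ for each $I\neq L$.
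\end{lem}

\begin{proof}
Put $c_J=(1+JL)/2$. Then $|c_J|\le1$, and $c_J=0$ exactly when $J=L$. Define
\[
f(z^J)=G_J(z)^J\,c_J+G_{-J}(\bar z)^{-J}\,c_{-J},
\]
omitting any term that contains $c_L$. The right side is unchanged under $(z,J)\mapsto(\bar z,-J)$. At a real point where $G_J=a+bi$ it equals $a-bL$. So $f$ is well defined and slice regular, and it has the stated bound.

The isometry $q\mapsto IqL$ acts as $1$ on $(\R+\R I)c_I$ and as $-1$ on $(\R+\R I)c_{-I}$. These spaces are therefore orthogonal, and $G_I=f_{I,e}$ for $e=c_I/|c_I|^2$.
\end{proof}

\begin{defn}
A \textbf{boundary pair} of an open set $U\subset\C$ is a pair $(B,V)$, where $B$ is a disc with rational centre and radius and $V\ne B$ is a component of $B\cap U$. A holomorphic or $I$-holomorphic function \textbf{extends over} $(B,V)$ if its restriction to $V$ has a bounded extension of the same kind to $B$.
\end{defn}

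An open set has countably many boundary pairs. There are uncountably many slices, however, so the next statement needs more than Baire's theorem.

\begin{prop}\label{prop-baire}
Suppose that for each $I$ and each boundary pair of $U_I$ there is $f\in\mathcal F$ such that $f_I$ does not extend over that pair. Then $\Omega$ is the domain of existence of some $f\in\mathcal F$.
\end{prop}

\begin{proof}
(i) For a boundary pair of $U_I$, let $\mathcal E_I$ be the set of $f\in\mathcal F$ for which $f_I$ extends over it. Let $\mathcal E_{I,k}$ be the subset for which the extension is bounded by $k\in\mathbb N$. By Montel's theorem $\mathcal E_{I,k}$ is closed. Since $\mathcal E_I$ is a proper right $\HH$-subspace, it is meagre.

(ii) Now fix a boundary pair of $D$, and define $\mathcal E_I$ and $\mathcal E_{I,k}$ in the same way for all $I\in\Sp$. By hypothesis $\mathcal E_I\ne\mathcal F$ whenever $U_I^0=D$. We claim that the union of all the proper subspaces $\mathcal E_I$ is meagre.

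By the representation formula \cite{CGSS}, we have $f_I=\alpha+I\beta$ on $D$, with $\alpha,\beta$ independent of $I$. If $f_I$ and $f_J$ extend for some $I\ne J$, then $\alpha$ and $\beta$ have bounded real analytic extensions, and so every $f_K$ extends. Thus
\[
\mathcal E_I\cap\mathcal E_J=\mathcal E:=\bigcap_{K\in\Sp}\mathcal E_K\ne\mathcal F\qquad(I\ne J).
\]
In particular $\mathcal E_I=\mathcal F$ for at most one $I$. It therefore suffices to show that $\mathcal M=\bigcup_{I\in\Sigma}\mathcal E_{I,k}$ is nowhere dense whenever $\Sigma$ is a compact set of units with $\mathcal E_I\ne\mathcal F$.

The set $\{(f,I):f\in\mathcal E_{I,k}\}$ is closed by Montel's theorem, so $\mathcal M$ is closed. Suppose it has interior points. Choose an interior point $g\notin\mathcal E$, a unit $I_0\in\Sigma$ with $g\in\mathcal E_{I_0}$, and $h\in\mathcal F\setminus\mathcal E_{I_0}$. For small $q\in\HH\setminus\{0\}$ we have $g+hq\in\mathcal M\setminus\mathcal E_{I_0}$. Hence $g+hq\in\mathcal E_{I(q),k}$ for exactly one $I(q)\in\Sigma$, and $I(q)\neq I_0$.

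The map $q\mapsto I(q)$ has closed graph, so it is continuous. It is also injective: if $I(q)=I(q')$ with $q\ne q'$, then $h,g\in\mathcal E_{I(q)}$, and so $g\in\mathcal E$. By invariance of domain, a non-empty open subset of $\R^4$ has no continuous injection into the $2$-sphere. The claim follows.

(iii) By (i), (ii), Lemma \ref{lem-basic}(ii) and Baire's theorem, there is $f^0\in\mathcal F$ such that no $f^0_I$ extends over a boundary pair of $U_I^0$. By (i), for each pair $\pm I$ there is also a function of norm at most $1$ whose restriction to that slice extends over no boundary pair. Let $f$ equal $f^0$ on the sets $(U_I^0)^I$, and equal these other functions on the sets $(U_I\setminus U^0_I)^I$. Then $f\in\mathcal F$, and no $f_I$ extends over a boundary pair of $U_I$.

(iv) Suppose $\Omega$ is not the domain of existence of $f$, and take $\Omega_1,\Omega_2$ and $\tilde f\in\SR(\Omega_2)$ as in the definition. The slice topology is locally connected, and slice regular functions on a slice-connected slice-open set obey the identity principle \cite{DRS}. So $f=\tilde f$ on some slice-component $\Omega'$ of $\Omega\cap\Omega_2$, and $\Omega'$ is slice-open.

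The set $\Omega'$ is not closed in $\Omega_2$. Hence some point $a^I\in\Omega_2\setminus\Omega'$ is a limit of points of $\Omega'$ in the same slice, and necessarily $a\notin U_I$. Take a small rational disc $B\ni a$ and a component $V$ of $B\cap U_I$ with $V^I\subset\Omega'$. Then $f_I$ extends over $(B,V)$, a contradiction.
\end{proof}

\section{Separation Theorem}\label{sec-sep}

This section takes place in the complex plane. We write $\D$ for the unit disc, and put
\[
\Delta(\zeta)=\Big\{\xi\in\D:\Big|\frac{\xi-\zeta}{1-\bar\xi\zeta}\Big|<\frac12\Big\},\qquad N(\zeta)=1+\log\frac1{1-|\zeta|^2}.
\]
We use Koebe's distortion and one-quarter theorems freely. Let $Z_t$ be planar Brownian motion started at $\zeta_0\in\D$.

\begin{lem}\label{lem-max}
There is an absolute constant $K>0$ with the following property. Let $X$ be harmonic on $\D$ with $(1-|\zeta|^2)|\nabla X|\le6$. Let $\tau$ be the exit time from a domain $G\Subset\D$ containing $\zeta_0$, and put $X^*=\max_{t\le\tau}|X(Z_t)|$. Then
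\[
2\,\EE X^*\le2|X(\zeta_0)|+K\,\EE\sqrt{N(Z_\tau)}.
\]
\end{lem}

\begin{proof}
We have $\nabla^2N=4(1-|\zeta|^2)^{-2}\ge|\nabla N|^2$ and $N\ge1$, where $\nabla^2$ is the Laplacian. Put $H_t=\frac12\int_0^t\nabla^2N(Z_s)\,ds$. By It\^o's formula, the drift of $\sqrt{N(Z_t)}$ is at least $dH/(4\sqrt N)$, and that of $\sqrt{N(Z_t)+H_t}$ is at most $dH/\sqrt N$. So $4\sqrt N-\sqrt{N+H}$ is a submartingale up to time $\tau$, and
\[
\EE\sqrt{H_\tau}\le4\,\EE\sqrt{N(Z_\tau)}.
\]
The martingale $X(Z_t)$ has quadratic variation at most $18H_t$. Now apply the Burkholder--Davis--Gundy inequality $\EE\max_{t\le\tau}|M_t-M_0|\le C\,\EE\langle M\rangle_\tau^{1/2}$ for continuous martingales \cite[Chapter IV, \S4]{RY}.
\end{proof}

From now on $K$ is this constant.

\begin{lem}\label{lem-disc}
Let $X$ be as above, and put $\theta=\exp(|X|-K\sqrt N)$. Let $m\ge0$ be a continuous function on $\D$ with
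\[
\int_\D mN\,dA\le C_1,\qquad\sup_{\Delta(\zeta)}m\le C_1\inf_{\Delta(\zeta)}m\quad(\zeta\in\D).
\]
Let $u_1,u_2:\D\to\C$ be locally Lipschitz. Suppose that $u_1u_2$ has compact support and that
\[
|\db u_1|+|\db u_2|+|\nabla(u_1-u_2)|\le m\theta\quad\text{a.e.}
\]
If $|\zeta_0|\le r_0<1$ and $|u_1(\zeta_0)-u_2(\zeta_0)|\le C_1$, then $|u_1(\zeta_0)|\le C$, where $C$ depends only on $X$, $C_1$ and $r_0$.
\end{lem}

\begin{proof}
It is enough to bound $\min_j|u_j(\zeta_0)|$. So we may assume that $\zeta_0$ lies in the open set $\{\min_j|u_j|>\theta\}$. Let $G$ be the component of this set containing $\zeta_0$. Then $G\Subset\D$, and $\min_j|u_j|=\theta$ on $\partial G$. Let $\tau$ and $X^*$ be as in Lemma \ref{lem-max}.

(i) Put $b=1_G(\db u_1/u_1+\db u_2/u_2)$. This function is bounded, and $|b|\le m$. Its Cauchy transform
\[
v(\zeta)=\frac1\pi\int\frac{b(\xi)}{\zeta-\xi}\,dA(\xi)
\]
is continuous and satisfies $\db v=b$. Hence $u_1u_2e^{-v}$ is holomorphic in $G$, and it is continuous and zero-free on $\overline G$. Since $m$ is comparable to a constant on $\Delta(\zeta)$,
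\[
|v(\zeta)|\le C\int_\D\frac{m(\xi)}{|1-\bar\xi\zeta|}\,dA(\xi).
\]
The kernel is subharmonic in $\zeta$, and its mean over the unit circle is at most $CN(\xi)$. Thus $|v(\zeta_0)|+\EE|v(Z_\tau)|\le C$. The mean value property of $\log|u_1u_2e^{-v}|$ now gives
\begin{equation}\label{eq-jensen}
\log|u_1u_2|(\zeta_0)\le\EE\log|u_1u_2|(Z_\tau)+C.
\end{equation}

(ii) Cover $\D$ by discs $\Delta_k=\Delta(\zeta_k)$ with bounded overlap, and let $\ell_k$ be their diameters. Let $V$ be the sum of $\ell_k\sup_{\Delta_k}m$ over the discs met by the path $Z_{[0,\tau]}$. Comparison with Green's function of $\D$ shows that $\Delta_k$ is met with probability at most $C\ell_k$. So $\EE V\le C\int m\,dA\le C$.

On the discs that are met we have $\theta\le Ce^{X^*}$. Among them there is a chain of distinct overlapping discs joining $\zeta_0$ to $Z_\tau$. Hence
\[
|u_1-u_2|(Z_\tau)\le C_1+Ce^{X^*}V.
\]
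At $Z_\tau$ the smaller of the two numbers $|u_j|$ equals $\theta$. The larger is therefore at most $Ce^{X^*}(1+V)$, and
\[
\log|u_1u_2|(Z_\tau)\le2X^*-K\sqrt{N(Z_\tau)}+V+C.
\]
By Lemma \ref{lem-max} and \eqref{eq-jensen}, $|u_1u_2|(\zeta_0)\le C$.
\end{proof}

\begin{thm}[Separation Theorem]\label{thm-sep}
Let $W\subset\D$ be a simply connected domain. Let $S_1,S_2\subset\overline\D\setminus W$ be non-empty compact sets covering $\partial W$, and put $\delta_j=\dist(\cdot,S_j)$. Let $E\subset W$ be compact and $g\in\OO(\widehat\C\setminus E)$. Then there are $g_j\in\OO(\widehat\C\setminus S_j)$ such that
\[
g=g_1+g_2\quad\text{on }\ O:=\C\setminus(W\cup S_1\cup S_2),
\]
and
\begin{equation}\label{eq-bounds}
|g_j|\le C\exp\big(2K\sqrt{\log^+(1/\delta_j)}\big),\qquad g_j\in L^p(2\D\setminus S_j)\ \text{ for all }p<\infty.
\end{equation}
\end{thm}

\begin{proof}
We may assume $g(\infty)=0$. Let $\phi:\D\to W$ be conformal. Then $X=\log|\phi'|$ satisfies the hypothesis of Lemma \ref{lem-max}. Define $\kappa$ on $W$ and $\Pi_j$ on $\C\setminus S_j$ by
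\begin{gather*}
\kappa\circ\phi=\frac N{|\phi'|\theta}=Ne^{K\sqrt N}\min\{1,|\phi'|^{-2}\},\\
\Pi_j(y)=1+\int_W\frac{\kappa(z)\,dA(z)}{(|z-y|+\delta_j(y))^2}.
\end{gather*}
With $\delta=\dist(\cdot,\partial W)$ we have
\begin{equation}\label{eq-triangle}
|z-y|+\delta_j(y)\ge\delta_j(z)\ge\delta(z)\qquad(z\in W).
\end{equation}

(i) \emph{The function $\Pi_j$ satisfies \eqref{eq-bounds}.} As $\kappa$ is integrable, $\Pi_j$ is bounded where $\delta_j\ge1/2$. Let $t=\delta_j(y)<1/2$ and write $z=\phi(\zeta)$. Where $1-|\zeta|^2\ge t^3$ we have $N\le1+3\log(1/t)$. This part of the integral is at most
\[
C\log^2(1/t)\exp\big(K\sqrt{3\log(1/t)}\big).
\]
The remaining part is at most $t^{-2}\int_{1-|\zeta|^2<t^3}Ne^{K\sqrt N}dA\le C$. This proves the pointwise bound.

Next let $\varphi\ge0$ be supported in $2\D$, and let $\mathcal M\varphi$ be its Hardy--Littlewood maximal function. By \eqref{eq-triangle} and a dyadic decomposition around $z$,
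\[
\int(\Pi_j-1)\varphi\,dA\le C\int_W\kappa\log(2/\delta)\,\mathcal M\varphi\,dA.
\]
Koebe's theorem gives $\log(2/\delta)\circ\phi\le CN$, so
\[
\int_W\big(\kappa\log(2/\delta)\big)^pdA\le C\int_\D N^{2p}e^{pK\sqrt N}dA<\infty.
\]
H\"older's inequality and the maximal theorem give $\Pi_j\in L^p(2\D\setminus S_j)$ for $1<p<\infty$.

(ii) \emph{Duality.} Let $\mathcal B_j=\{h\in\OO(\C\setminus S_j):|h|\le\Pi_j\}$. It suffices to show that $g|_O$ is a multiple of an element of $(\mathcal B_1+\mathcal B_2)|_O$. This set is convex and balanced, and it is compact for pointwise convergence by Montel's theorem. By the Hahn--Banach theorem, it suffices to bound $|\lambda(g)|$ uniformly over all functionals
\[
\lambda(h)=\sum_{k=1}^n a_kh(y_k),\quad y_k\in O,\qquad\text{with }\ |\lambda|<1\ \text{ on }\mathcal B_1\cup\mathcal B_2.
\]
All constants below are independent of $\lambda$. Put $\psi(z)=\sum a_k/(y_k-z)$. Fix $r_0<1$ with $E\subset\phi(r_0\D)$, and let $\gamma=\phi(r_0\partial\D)$. Cauchy's formula gives $\lambda(g)=\frac1{2\pi i}\int_\gamma g\psi\,dz$. So we need only prove that $|\psi|\le C$ on $\gamma$.

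For $\eta>0$, define $\Pi_j^\eta\le\Pi_j$ by replacing $\delta_j(y)$ with $\max\{\delta_j(y),\eta\}$. This is a bounded continuous function on $\C$. Consider the functions
\[
h(y)=\int\frac{\varphi(z)}{y-z}\,dA(z),\qquad\varphi\in C_c(\{\delta_j<\eta\}).
\]
For small $\eta$ they all satisfy $|\lambda(h)|\le\sup|h|/\Pi_j^\eta$. Otherwise Montel's theorem, with $\eta\to0$, would give $h\in\mathcal B_j$ with $|\lambda(h)|\ge1$. Fix such an $\eta$, smaller than all the numbers $\delta_j(y_k)$. The Hahn--Banach and Riesz theorems give a complex measure $\mu_j$ with $\int\Pi_j^\eta\,d|\mu_j|\le1$ that represents $\lambda$ on these functions. By Fubini's theorem,
\begin{equation}\label{eq-cauchy}
\int\frac{d\mu_j(y)}{y-z}=\psi(z)\quad\text{for a.e. }z\text{ with }\delta_j(z)<\eta.
\end{equation}
Applying $\db$ shows that $\mu_j$ vanishes on $\{\delta_j<\eta\}$. Hence $\int\Pi_j\,d|\mu_j|\le1$.

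(iii) \emph{Smoothing.} For $z\in W$, average the Cauchy transform in \eqref{eq-cauchy} over the disc with centre $z$ and radius $\delta_j(z)$. The result is
\[
T_j(z)=\int\frac{\overline{y-z}}{\max\{|y-z|,\delta_j(z)\}^2}\,d\mu_j(y).
\]
Thus $T_j=\psi$ where $\delta_j<\eta/2$, and $|T_j|\le1/\delta$. The maximum in the denominator is at least $(|z-y|+\delta_j(y))/3$. So $T_j$ is locally Lipschitz and
\[
|\nabla T_j(z)|\le CM_j(z),\qquad M_j(z):=\int\frac{d|\mu_j|(y)}{(|z-y|+\delta_j(y))^2}.
\]
The definition of $\Pi_j$ gives $\int_W\kappa M_j\,dA\le1$. Put
\[
u_j=(\psi-T_j)\circ\phi,\qquad m=C\,\frac{|\phi'|}{\theta}\,(M_1+M_2)\circ\phi.
\]
We check the hypotheses of Lemma \ref{lem-disc}. The differential inequality holds because $\psi$ is holomorphic on $W$. The product $u_1u_2$ has compact support because $S_1\cup S_2\supset\partial W$. A change of variables gives
\[
\int_\D mN\,dA=C\int_W\kappa(M_1+M_2)\,dA\le2C.
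\]
By Koebe's theorem and \eqref{eq-triangle}, each of $|\phi'|$, $\theta$ and $M_j\circ\phi$ varies by a bounded factor on every $\Delta(\zeta)$. Finally $|T_j|\le C$ on $\gamma$. The lemma gives $|u_1|\le C$ on $r_0\partial\D$, so $|\psi|\le C$ on $\gamma$.
\end{proof}

\begin{cor}\label{cor-sep}
Let $p<\infty$ or $\ind(w)>4K$. Let $W\subset\C\setminus\R$ be a simply connected domain, and let $U',U''\subset\C$ be open sets with $\partial W\cap U'\cap U''=\varnothing$. If $E\subset W$ is compact and $g\in\OO(\widehat\C\setminus E)$, then there are $g_1\in\OO(U')$ and $g_2\in\OO(U'')$ such that
\[
g=g_1+g_2\ \text{ on }(U'\cap U'')\setminus\overline W,\qquad\|g_1\|_{U'}+\|g_2\|_{U''}<\infty.
\]
\end{cor}

\begin{proof}
After a reflection, $W$ lies in the upper half-plane. Let $\Phi(z)=(z-i)/(z+i)$. Apply Theorem \ref{thm-sep} to $\Phi(W)$ and $g\circ\Phi^{-1}$, with
\[
S_1=\Phi(\partial W\setminus U')\cup\{1\},\qquad S_2=\Phi(\partial W\setminus U'')\cup\{1\},
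\]
and pull the result back. The map $\Phi$ preserves spherical measure, which settles the case $p<\infty$. The identity $|\Phi(z)-\Phi(y)|=2|z-y|/(|z+i||y+i|)$ gives $\delta_1\circ\Phi\ge d_{U'}^3$ on $U'$, and likewise for $U''$. Since $2\sqrt3<4$, this settles the case $p=\infty$.
\end{proof}

\section{Curves that obstruct separation}\label{sec-curves}

In this section we construct Jordan curves with two disjoint sets of openings. The continuations of a slowly growing function through the two sets will be forced to nearly agree. We begin with a function that omits $0$ and $1$ and varies slowly at every scale, without being almost constant at any.

\begin{lem}\label{lem-slow}
For every $\varepsilon>0$ there is a holomorphic surjection $\psi:\D\to\C\setminus\{0,1\}$ such that $x=(x_0,x_1)=(\log|\psi|,\log|\psi-1|)$ satisfies
\begin{equation}\label{eq-slow}
(1-|\zeta|^2)|\nabla x|\le\varepsilon,\qquad b:=\inf_{\zeta\in\D}\int_{\Delta(\zeta)}|\nabla x|^2dA>0.
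\end{equation}
\end{lem}

\begin{proof}
Give $\C\setminus\{0,1\}$ the metric $(|y|^{-2}+|y-1|^{-2})^{1/2}|dy|$. Let $P$ be a maximal $\eta$-separated subset, where $0<\eta<1$. By uniformization with branching \cite[IV.9.12]{FK}, there is a branched covering $\psi$ of $\C\setminus\{0,1\}$ by a simply connected surface, with local degree $2$ at all points over the discrete set $P$ and local degree $1$ elsewhere. By Picard's theorem the surface is $\D$.

The functions $\log\psi$ and $\log(\psi-1)$ are holomorphic on $\D$. By maximality of $P$, every disc of radius $2\eta$ contains a totally ramified value of each of them. Neither function therefore covers such a disc univalently. Bloch's theorem gives $(1-|\zeta|^2)|\nabla x|\le C\eta$, and we take $\eta$ small.

Let $y=\psi(\zeta)$ and $\rho=\eta\min\{|y|,|y-1|\}/10$. The disc with centre $y$ and radius $\rho$ contains at most one point of $P$. So the component of its preimage containing $\zeta$ is the image of a conformal map $\iota:\D\to\D$ with $\iota(0)=\zeta$. Moreover $(\psi\circ\iota-y)/\rho$ is a Blaschke product of degree $1$ or $2$ vanishing at $0$. These products form a compact family of non-constant functions, so their Dirichlet integrals over $\frac12\D$ are bounded below. By the Schwarz lemma $\iota(\frac12\D)\subset\Delta(\zeta)$. Hence $b\ge c\eta^2$.
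\end{proof}

\begin{lem}\label{lem-minorant}
Let $x:\D\to\R^2$ be harmonic and satisfy \eqref{eq-slow} with $\varepsilon\le1$. There are $c,s_0>0$, depending only on $b$, such that for $0<s<s_0$ some harmonic $Y:\D\to\R$ satisfies
\[
Y(0)=0,\qquad(1-|\zeta|^2)|\nabla Y|\le C,\qquad Y\le|x|-c\sqrt{\log(1/s)}\ \text{ on }|\zeta|=1-s.
\]
Here $C$ is absolute.
\end{lem}

\begin{proof}
Put $r=1-s$ and $P(\xi)=\re\frac{1+\xi}{1-\xi}$. For a measurable vector field $V$ on $\D$ with $|V|\le1$, define
\[
Y_V(z)=\int_\D V(\zeta)\cdot\nabla_\zeta P(z\bar\zeta)\,dA(\zeta).
\]
These functions are harmonic, vanish at $0$, and form a convex set. They satisfy
\[
|\nabla Y_V(z)|\le C\int_\D|1-z\bar\zeta|^{-3}dA(\zeta)\le\frac C{1-|z|^2}.
\]
Let $a\ge1$, and suppose that no $Y_V$ satisfies $|x|-Y_V>a$ on $r\partial\D$. It suffices to prove $\log(1/s)\le Ca^2$, where $C$ may now depend on $b$.

Separating our convex set from the open cone of positive functions gives a probability measure $\nu$ on $r\partial\D$ with $\int(|x|-Y_V)\,d\nu\le a$ for all $V$. The function $h(\zeta)=\int P(z\bar\zeta)\,d\nu(z)$ is positive and harmonic, and $h(0)=1$. Taking the supremum over $V$ gives
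\begin{equation}\label{eq-dual}
\int|x|\,d\nu+\int_\D|\nabla h|\,dA\le a.
\end{equation}

Put $u=\sqrt{a^2+|x|^2}$. Then $|\nabla u|\le|\nabla x|$ and $\nabla^2u\ge a^2|\nabla x|^2/u^3$. Let $M(t)$ be the mean of $uh$ over $t\partial\D$. For $|z|=|\zeta|=r$, the gradient bound gives
\[
u(\zeta)\le a+|x(z)|+C\log(2+|\zeta-z|/s).
\]
Integrating against the Poisson kernel $P(z\bar\zeta)$, and then against $\nu$, gives $M(r)\le Ca$. For $1/2\le t\le r$, Green's formula reads
\[
M(r)-M(t)=\frac1{2\pi}\int_{r\D}\log\frac r{\max\{|\zeta|,t\}}\,\big(h\nabla^2u+2\nabla u\cdot\nabla h\big)\,dA.
\]
By \eqref{eq-slow} and \eqref{eq-dual}, the gradient term contributes at most $Ca$ in modulus. The other term is non-negative. Consequently
\[
M(t)\le Ca\quad(1/2\le t\le r),\qquad\int_{1/2<|\zeta|<r}(r-|\zeta|)\frac{a^2h}{u^3}|\nabla x|^2dA\le Ca.
\]
For $4/5<|\xi|<1-10s$, each of $r-|\zeta|$, $h$ and $u$ varies by a bounded factor on $\Delta(\xi)$. The lower bound in \eqref{eq-slow} and Fubini's theorem therefore give
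\[
\int_{4/5<|\xi|<1-10s}\frac{a^2h}{u^3}\,\frac{dA}{1-|\xi|}\le Ca.
\]
Since $h$ has mean $1$ on each circle, Jensen's inequality shows that the mean of $hu^{-3}$ over $t\partial\D$ is at least $M(t)^{-3}\ge(Ca)^{-3}$. Hence $\log(1/s)\le Ca^2$.
\end{proof}

Put $Q=\{|z|<2,\ \im z<1/4\}$ and $B_*=\{|z+i/2|\le1/10\}$.

\begin{prop}\label{prop-curve}
There are absolute constants $c_1,C>0$ with the following property. For every sufficiently small $s>0$ there are a Jordan curve $\Gamma$, parametrized so that $|\Gamma(e^{it})-e^{it}|\le1/50$, and disjoint compact sets $K_0,K_1\subset\Gamma$, for which the following holds.

Let $W$ be the interior of $\Gamma$. For $j=0,1$, let $g_j$ be holomorphic near $Q\setminus(\Gamma\setminus K_j)$. Suppose that $g_0=g_1$ on $Q\setminus\overline W$, and that
\[
|g_j(z)|\le\Lambda\quad\text{for }z\in Q\text{ with }\dist(z,\Gamma\setminus K_j)\ge s^2.
\]
Then $|g_1-g_0|\le C\Lambda\exp\big(-c_1\sqrt{\log(1/s)}\big)$ on $B_*$.
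\end{prop}

\begin{proof}
(i) \emph{The curve.} Fix a small absolute $\varepsilon\in(0,1/5)$. Take $\psi$ from Lemma \ref{lem-slow} and $c$ from Lemma \ref{lem-minorant}. Put
\[
r=1-s,\qquad\ell=\tfrac12\varepsilon c\sqrt{\log(1/s)}.
\]
The conditions \eqref{eq-slow} are invariant under automorphisms of $\D$, so we may assume $\psi(0)=e^\ell$. Let $Y$ be given by Lemma \ref{lem-minorant}. Define a holomorphic $\phi$ by $\phi(0)=0$, $\phi'(0)=1$ and
\[
\log|\phi'|=\varepsilon Y-\tfrac23(x_0+x_1)+\tfrac23(x_0+x_1)(0).
\]
Then $(1-|\zeta|^2)|\phi''/\phi'|\le C\varepsilon$, with $C$ independent of $\varepsilon$. Becker's criterion \cite{Be} says that $\phi$ is univalent when this quantity is at most $1$. Integration gives $|\log\phi'|\le C\varepsilon\log\frac2{1-|\zeta|}$, and the same bound holds for $|x_0-\ell|$. So for small $\varepsilon$ the map $\phi$ is conformal, and
\begin{equation}\label{eq-phi}
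|\phi(\zeta)-\zeta|\le\frac1{100},\qquad|\phi'|\ge\frac{\sqrt{1-|\zeta|}}2,\qquad\int_\D|\psi||\phi'|^2dA\le Ce^\ell.
\end{equation}
Set $\Gamma=\phi(r\partial\D)$ and $K_j=\phi(\{|\zeta|=r:|\psi-j|\le1/3\})$.

Let $\rho=\min\{|\psi|,|\psi-1|\}$. By considering the three limits $\psi\to0,1,\infty$ we see that
\[
\log\rho\le\tfrac23(x_0+x_1)-\tfrac15|x|+C.
\]
On $r\partial\D$ we have $\varepsilon Y\le|x|/5-2\ell$. Also $(x_0+x_1)(0)\le2\ell$. So $\rho|\phi'|\le C$ on this circle. By the gradient bounds,
\begin{equation}\label{eq-collar}
\rho\,|\phi'|\le C\quad\text{on the collar }\ \big||\zeta|-r\big|\le s/2.
\end{equation}

(ii) \emph{An almost holomorphic function.} We regard functions of $\zeta$ as functions of $z=\phi(\zeta)$. Put
\[
G=(1-\psi)g_0+\psi g_1\ \text{ on }Q\cap W,\qquad G=g_0=g_1\ \text{ on }Q\setminus\overline W.
\]
Let $\chi$ be a smooth cut-off function supported in the collar, equal to $1$ where $||\zeta|-r|\le s/4$, with $|\nabla_\zeta\chi|\le C/s$. Let $\beta_j=\beta(\psi-j)$, where $\beta$ is a fixed cut-off function equal to $1$ on $\frac18\D$ and supported in $\frac14\D$. Define
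\[
\widetilde G=(1-\chi)G+\chi(\beta_0g_0+\beta_1g_1)\quad\text{on }Q.
\]

If $\zeta$ is in the collar and $|\psi(\zeta)-j|\le1/4$, then \eqref{eq-slow} gives $|\psi-j|\le1/3$ within distance $s/4$ of $\zeta$. By the one-quarter theorem and \eqref{eq-phi}, the support of $\chi\beta_j$ is therefore at distance at least $s^2$ from $\Gamma\setminus K_j$. Likewise the support of $1-\chi$ is at distance at least $s^2$ from $\Gamma$. So $\widetilde G$ is smooth, and $|g_j|\le\Lambda$ wherever $g_j$ is used. In particular $|\widetilde G|\le C\Lambda(1+|\psi|1_W)$.

We have $|\beta_0-(1-\psi)|+|\beta_1-\psi|\le C\rho$, and hence also $|\beta_0+\beta_1-1|\le C\rho$. Moreover $|\nabla_\zeta\beta_j|\le C\rho/s$. Therefore
\[
|\db_\zeta\widetilde G|=\Big|(\beta_0g_0+\beta_1g_1-G)\,\db_\zeta\chi+\chi\sum_jg_j\db_\zeta\beta_j\Big|\le C\Lambda\rho/s
\]
in the collar, and $\db\widetilde G=0$ elsewhere. Passing to the variable $z$ introduces the factor $|\phi'|$ in the integral. The collar has area at most $Cs$, so \eqref{eq-collar} gives
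\begin{equation}\label{eq-dbar}
\int_Q|\db\widetilde G|\,dA\le C\Lambda.
\end{equation}

(iii) \emph{The estimate.} Fix $\chi_0\in C_c^\infty(Q)$ equal to $1$ near $\{|z|\le3/2,\ \im z\le0\}$, and put $k(z)=e^{i\ell z/2}$. Then $|k|\le e^\ell$ on $Q$, $|k|\le1$ on $W\cap\operatorname{supp}\nabla\chi_0$, and $|k|\ge e^{\ell/5}$ on $B_*$. The support of $\db(\chi_0k\widetilde G)$ is at distance at least $1/4$ from $B_*$. The Cauchy--Pompeiu formula, with \eqref{eq-dbar} and \eqref{eq-phi}, gives on $B_*$
\[
e^{\ell/5}|G|\le C\int_Q|k|\big(|\db\widetilde G|+|\widetilde G||\nabla\chi_0|\big)dA\le C\Lambda e^\ell.
\]
On $B_*$ we also have $|\psi|\ge e^\ell/C$. Hence $|g_1-g_0|=|G-g_0|/|\psi|\le C\Lambda e^{-\ell/5}$ there.
\end{proof}

\section{Proof of the Cartan--Thullen theorem with bounds}\label{sec-ct}

We first recall the Laurent decomposition at a hole $E$ of an open set $U$. Every $g\in\OO(U)$ is the sum of a function $g_E\in\OO(\widehat\C\setminus E)$ and a function holomorphic on $U\cup E$. Since $d_U=d_{\C\setminus E}$ near $E$, the condition $\|g\|_U<\infty$ implies $\|g_E\|_{\C\setminus E}<\infty$. Thus every function of finite norm extends across a removable hole.

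\begin{proof}[Proof of Theorem \ref{thm-ct}]
Take $C_0=4K$ and $\mathcal F=\SR^p_w(\Omega)$. The implication (i)$\Rightarrow$(ii) is immediate.

(ii)$\Rightarrow$(iii). The set $\Omega$ is an $\SR(\Omega)$-domain of existence, and such sets are $2$-path-symmetric \cite[Proposition 9.7]{DRS}. Suppose $E$ is a removable hole of $U_I$. Then $f_I$ extends to $U_I\cup E$ for all $f\in\mathcal F$. If $E$ has a non-real point, take a small disc $B\subset\C\setminus\R$ around it. The slice-open set $\Omega_2=B^I$ contradicts (ii).

If $E\subset\R$, choose a disc $B\subset U_I\cup E$ with real centre such that $B\cap E$ is non-empty and compact. The set $B\setminus E\subset U_I\cap U_{-I}$ is connected and meets $\R$, so it lies in every slice. Hence $B\cap E$ is a removable hole of every slice, and every $f_J$ extends to $B$. The extensions agree on $B\cap\R$ by continuity. So the ball $\Omega_2=\bigcup_JB^J$ contradicts (ii).

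(iii)$\Rightarrow$(i). Let $D$ and $F$ be as in Section \ref{sec-slices}. Fix $I\in\Sp$ and a boundary pair $(B,V)$ of $U_I$. By Proposition \ref{prop-baire}, it suffices to find $f\in\mathcal F$ such that $f_I$ does not extend over $(B,V)$.

The set $Z=B\cap\partial V$ is non-empty and disjoint from $U_I$. There is a disc $B_1\subset B$, centred on $Z$, with one of the following properties.
\begin{enumerate}[label=(\alph*)]
\item $B_1$ lies in a component $W$ of $\C\setminus(\overline D\cup\R)$.
\item For some $L\ne I$, the set $Z\cap B_1$ meets no $U_J$ with $J\ne L$.
\end{enumerate}
Indeed, (a) can be arranged if $Z\not\subset F$. If $Z\subset F$ and $Z$ meets some $U_L$, take $B_1\subset U_L$ and use Lemma \ref{lem-basic}(i). If $Z$ meets no slice, (b) is trivial. Choose a smaller concentric disc $B_2$ such that $V$ meets $B_1\setminus\overline{B_2}$.

We claim that there are a compact set $E\subset Z\cap B_2$ and a function $g\in\OO(\widehat\C\setminus E)$, non-constant near $\infty$, with $\|g\|_{\C\setminus E}<\infty$. If $Z\cap B_2$ contains a non-degenerate continuum $E$, let $g$ map the component of $\widehat\C\setminus E$ containing $\infty$ conformally onto $\D$, and let $g=0$ on the other components. Otherwise the relatively closed set $Z\cap B_2$ is zero-dimensional and does not separate $B_2$. Then $B_2\setminus Z\subset V$. Any non-empty compact, relatively open subset $E$ of $Z\cap B_2$ is therefore a hole of $U_I$, and (iii) provides $g$.

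The restriction of $g$ to $V\cap B_1$ has no holomorphic extension to $B_1$. Such an extension would agree with $g$ on the annulus $B_1\setminus\overline{B_2}$, contrary to Liouville's theorem.

In case (b), apply Lemma \ref{lem-assemble} to $G_J=g|_{U_J}$, $J\ne L$. This gives the required $f$.

In case (a), put $U'=U_I\cup W$ and $U''=\bigcup_{J\ne I}U_J$. By Lemma \ref{lem-basic}, Corollary \ref{cor-sep} applies and gives $g_1$ and $g_2$. Put
\[
G_I=g-g_1\ \text{ on }U_I,\qquad G_J=g_2\ \text{ on }U_J\quad(J\ne I).
\]
These functions agree on $D$, and their norms are uniformly bounded. Since $g_1$ is holomorphic on $B_1$, the function $G_I$ does not extend over $(B,V)$. Lemma \ref{lem-assemble} with $L=-I$ gives the required $f$.
\end{proof}

\section{Proof of optimality}\label{sec-opt}

We now place small copies of the curves of Proposition \ref{prop-curve} along the boundary of $\Omega_{2ps}$. On the $m$-th copy, one set of openings belongs to a fixed slice $U_I$. The other belongs to a slice $U_{J_m}$ with $J_m$ close to $I$.

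\begin{proof}[Proof of Theorem \ref{thm-opt}]
Take $c_0=c_1/2$, and let $\ind(w)<c_0$.

(i) \emph{The plane sets.} Let $R=\{0<\re z<1,\ 0<\im z<2\}$, and put
\[
\Phi_m(z)=2^{-m}+i+2^{-m}(z-i/2)/100,\qquad m\ge1.
\]
Let $\Gamma_m$, $W_m$ and $K_{m,j}$ come from Proposition \ref{prop-curve}, with a parameter $s_m$ to be chosen. Starting from $\Gamma_m(-i)$, follow $\Gamma_m$ in both directions until it first meets the line $\im z=1/2$. Call the resulting arc $\Gamma_m'$. The rest of $\Gamma_m$ lies in $\{\im z>2/5\}$.

For each $m$, replace the part of the segment $[i,1+i]$ between the ends of $\Phi_m(\Gamma_m')$ by that arc. This gives a crosscut $T$ of $R$, which divides $R$ into a lower domain $R^-$ and an upper domain $R^+$. In $\Phi_m(\{|z|<3,\ \im z<2/5\})$, the set $T$ coincides with $\Phi_m(\Gamma_m)$. By comparing winding numbers, $R^+$ coincides there with $\Phi_m(W_m)$. Let $D$ be the union of $R^-$, its reflection in $\R$, and the interval $(0,1)$.

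For $j=0,1$, cover $\Phi_m(K_{m,j}\cap\{\im z\le1/3\})$ by a finite union $\Theta_{m,j}$ of open subarcs of $\Phi_m(\Gamma_m')$. Choose these arcs so that all their closures are pairwise disjoint. Let $B_0$ be the closed disc with centre $(1+3i)/2$ and radius $1/10$, and let $\gamma$ be the concentric circle of radius $1/5$. Define the open sets
\[
V_0=D\cup\bigcup_m\Theta_{m,0}\cup(R^+\setminus B_0),\qquad V_m=D\cup\Theta_{m,1}\cup R^+\quad(m\ge1).
\]
The complements of $D$, $V_0$ and $V_m$ are unions of non-degenerate continua, so these sets have no holes. By an \emph{$m$-pair} we mean functions $g_0\in\OO(V_0)$ and $g_1\in\OO(V_m)$ with $|g_0|\le w(d_{V_0})$ and $|g_1|\le w(d_{V_m})$.

(ii) \emph{The parameters.} Join $\Phi_m(B_*)$ to $\gamma$ by going vertically to height $3/2$ and then horizontally, stopping at the first point of $\gamma$. Let $O_m$ be a thin connected neighbourhood of the union of $\Phi_m(B_*)$, this path and $\gamma$. It can be chosen independently of the parameters $s_k$, and so that its distance from $\C\setminus(R^+\setminus B_0)$ has a positive lower bound independent of them. Thus $m$-pairs are bounded on $O_m$ by a constant depending only on $m$ and $w$. By Montel's theorem and the identity theorem, there is $\varepsilon_m>0$, independent of the $s_k$, such that for every $m$-pair
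\begin{equation}\label{eq-prop}
|g_1-g_0|\le\varepsilon_m\ \text{ on }\Phi_m(B_*)\quad\Longrightarrow\quad|g_1-g_0|\le1/m\ \text{ on }\gamma.
\end{equation}

Since $\sqrt3\,\ind(w)<c_1$, we can choose a small $s_m<2^{-m}/100$ with
\[
Cw(s_m^3)\exp\big(-c_1\sqrt{\log(1/s_m)}\big)\le\varepsilon_m/2,
\]
where $C$ is the constant of Proposition \ref{prop-curve}. All the sets are now fixed.

Suppose an $m$-pair satisfies $g_0=g_1$ on $D$. Then Proposition \ref{prop-curve} applies to the functions $g_j\circ\Phi_m$ with $\Lambda=w(s_m^3)$. It gives $|g_1-g_0|\le\varepsilon_m/2$ on $\Phi_m(B_*)$. By Montel's theorem and the identity theorem again, together with \eqref{eq-prop}, there is $\eta_m>0$ such that for every $m$-pair
\begin{equation}\label{eq-final}
|g_1-g_0|\le\eta_m\ \text{ on }[\tfrac14,\tfrac34]\quad\Longrightarrow\quad|g_1-g_0|\le1/m\ \text{ on }\gamma.
\end{equation}

(iii) \emph{The quaternionic set.} Fix $I\in\Sp$. Choose $J_m\in\Sp$ with $|J_m-I|\,w(1/4)\le\eta_m$, in such a way that the units $\pm I,\pm J_1,\pm J_2,\dots$ are distinct. Put
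\[
\Omega=\bigcup_{J\in\Sp}D^J\ \cup\ V_0^I\ \cup\ \bigcup_{m\ge1}V_m^{J_m}.
\]
Then $U_I=V_0$ and $U_{J_m}=V_m$. The slices $U_{-I}$ and $U_{-J_m}$ are their reflections, and all other slices equal $D$. So $\Omega$ is bounded and slice-open, and its slices have no holes. Each point of $\partial D$ lies in at most one slice. A path that starts on $\R$ and lies in two slices therefore stays in $D$. Thus $\Omega$ is $2$-path-symmetric.

Let $f\in\SR^\infty_w(\Omega)$ with $\|f\|\le1$, and let $|e|=1$. The coordinates $f_{I,e}$ and $f_{J_m,e}$ form an $m$-pair. On $[\frac14,\frac34]$ they differ by at most $|J_m-I|\,|f|\le\eta_m$. By \eqref{eq-final}, $f_{J_m,e}\to f_{I,e}$ uniformly on $\gamma$.

Each $f_{J_m,e}$ is holomorphic on a neighbourhood of the closure of the disc $B$ bounded by $\gamma$. So the Laurent coefficients of negative index of $f_{I,e}$ on $B\setminus B_0$ vanish, and $f_I$ extends to $B$. The sets $\Omega_1=(B\setminus B_0)^I$ and $\Omega_2=B^I$ show that $\Omega$ is not an $\SR^\infty_w(\Omega)$-domain of existence.
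\end{proof}

\end{document}
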